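\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}

\title{Sharp perturbation thresholds for Fourier uniqueness and interpolation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the spheres $|x|^2=n$ can be moved before Fourier uniqueness is lost. A Schwartz function on $\R^d$, $d\ge2$, is stably determined by its values, and those of its Fourier transform, on the surfaces $|x|^2=n+\eps_n(x/|x|)$, provided that the $\eps_n$ are uniformly small and are $O(n^{-1})$ for even $d$ and $O(n^{-1/2})$ for odd $d$. A theorem of Ramos and Stoller required super-exponential decay. For radial functions in any dimension the rate is $n^{-1}$ if $4\mid d$ and $n^{-1/2}$ otherwise. We show that all these rates are optimal. We also prove that $O(n^{d-1})$ points on the $n$-th sphere suffice, and give an application to Heisenberg uniqueness pairs.
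\end{abstract}
\maketitle

\section{Introduction}

Suppose that a function can be recovered from some samples of itself and of its Fourier transform
\[
\mathcal Ff(\xi)=\hat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx .
\]
How accurately must the sampling points be placed? For the Shannon--Whittaker formula the answer is Kadec's theorem: the integers may be replaced by any points $n+\eps_n$ with $\sup_n|\eps_n|<1/4$.

We answer this question for the formula of Radchenko and Viazovska \cite{RV}, whose nodes are the square roots of the integers, and for its analogues in $\R^d$. Stoller \cite{St} showed that a Schwartz function is determined by the restrictions of $f$ and $\hat f$ to the spheres $\sqrt n\,S$, where $S=S^{d-1}$. The radial formula below is part of \cite[Theorem A]{RSt}, and rests on work of Bondarenko, Radchenko and Seip \cite{BRS}. Put $\nu=\nu(d)=\lfloor (d+4)/8\rfloor$.

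\begin{theoremA}
Let $d\ge1$. There are functions $a_n,\tilde a_n$ on $\R^d$, with supremum norms $O_d((1+n)^{d/2+1})$, such that every radial $f\in\Ss(\R^d)$ satisfies
\[
f(x)=\sum_{n\ge\nu}\big(f(\sqrt n)a_n(x)+\hat f(\sqrt n)\tilde a_n(x)\big).
\]
\end{theoremA}

Two lines of work bear on the stability of these results. The first inverts an operator close to the identity. In this way Ramos and Sousa \cite{RSo} replaced $\sqrt n$ by $\sqrt{n+\eps_n}$ for $d=1$ and $|\eps_n|\le\delta n^{-5/4}$; see \cite{CR} for the regularity of the resulting formulas. Ramos and Stoller \cite{RSt} treated radial functions on $\R^d$ when $|\eps_n|\le \delta n^{-c}$ with $c>d+5/2$. They also proved uniqueness for arbitrary Schwartz functions when $\sqrt n\,S$ is replaced by a graph at distance at most $\delta n^{-10n-5d/2-O(1)}$ from it.

The second line gives density criteria. Those of Kulikov, Nazarov and Sodin \cite{KNS}, Radchenko and Ramos \cite{RR} and Lysen \cite{Ly} ask that the gaps between nodes do not exceed the critical spacing, which an arbitrarily small perturbation can violate. Those of Adve \cite{Ad} hold in $\R^d$, for sets whose density exceeds the critical order by at least a large constant factor.

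The exact thresholds turn out to depend on $d$ modulo $4$. Define
\[
\gamma_\rad(d)=\begin{cases}1&\text{if }4\mid d,\\ 1/2&\text{otherwise,}\end{cases}
\qquad
\gamma(d)=\begin{cases}1&\text{if $d$ is even,}\\ 1/2&\text{if $d$ is odd.}\end{cases}
\]
For an integer $a\ge0$, let $\Hh^a=\Hh^a(\R^d)$ be the space of $f\in L^2(\R^d)$ for which
\[
\|f\|_a^2:=|f|_a^2+|\hat f|_a^2<\infty,\qquad\text{where}\quad |f|_a:=\big\||x|^af\big\|_{L^2}.
\]
The intersection of these spaces is $\Ss(\R^d)$. We begin with radial functions.

\begin{theorem}\label{thm:radial}
Let $d\ge1$, $A>0$ and $\gamma=\gamma_\rad(d)$. For every even $s\ge s_0(d,A)$ there is $\delta>0$ with the following property. Suppose that $\eps_0,\hat\eps_0\ge0$ and
\[
|\eps_n|+|\hat\eps_n|\le\min\big(\delta,\,A(1+n)^{-\gamma}\big)\qquad(n\ge\nu).
\]
Then there are radial $h_n,\tilde h_n\in\Hh^{s-1}$, with norms $O((1+n)^{s/2+d/4})$, such that every radial $f\in\Hh^{s+1}$ satisfies
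\[
f=\sum_{n\ge\nu}\big(f(\sqrt{n+\eps_n})\,h_n+\hat f(\sqrt{n+\hat\eps_n})\,\tilde h_n\big)\qquad\text{in }\Hh^{s-1}.
\]
\end{theorem}

For general functions we let points move along the spheres as well. A \emph{$(\gamma,A,\delta)$-perturbation} is a sequence of measurable maps $p_n:S\to\R^d$, $n\ge\nu$, of the form $p_n(\zeta)=\sqrt{n+\eps_n(\zeta)}\,u_n(\zeta)$, where $u_n(\zeta)\in S$ and
\begin{equation}\label{eq:pert}
|\eps_n(\zeta)|\le\delta,\qquad n^\gamma|\eps_n(\zeta)|\le A,\qquad n\,|u_n(\zeta)-\zeta|\le\delta .
\end{equation}
With $d\zeta$ denoting surface measure, we set
\[
\Sigma_p(f)^2=\sum_{n\ge\nu}(1+n)^{s+d/2}\int_S|f(p_n(\zeta))|^2d\zeta .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, $A>0$ and $\gamma=\gamma(d)$. For every even $s\ge s_0(d,A)$ there are $\delta,C>0$ such that, for any two $(\gamma,A,\delta)$-perturbations $p,\hat p$ and all $f\in\Hh^{s+1}$,
\begin{equation}\label{eq:main}
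C^{-1}\|f\|_{s+1-2\gamma}\le\Sigma_p(f)+\Sigma_{\hat p}(\hat f)\le C\|f\|_{s+1}.
\end{equation}
In particular, $f=0$ if $f$ vanishes on every $p_n(S)$ and $\hat f$ on every $\hat p_n(S)$. Moreover, there are bounded operators $T_n,\tilde T_n:L^2(S)\to\Hh^{s-1}$ such that
\[
f=\sum_{n\ge\nu}\big(T_n(f\circ p_n)+\tilde T_n(\hat f\circ\hat p_n)\big)\qquad\text{in }\Hh^{s-1}.
\]
\end{theorem}

Thus the distance $\delta n^{-10n-5d/2-O(1)}$ in \cite[Theorem 2]{RSt} may be replaced by $\delta n^{-3/2}$ for even $d$ and by $\delta n^{-1}$ for odd $d$. Theorem \ref{thm:main} also gives uniqueness sets with $O(n^{d-1})$ points on $\sqrt n\,S$; see Corollary \ref{cor:discrete}. The next result shows that the constant $A$ cannot be replaced by any sequence tending to infinity.

\begin{theorem}\label{thm:sharp}
Let either $d\ge1$ and $\gamma=\gamma_\rad(d)$, or $d\ge2$ and $\gamma=\gamma(d)$. Let $\sigma_n$, $n\ge0$, be positive numbers with $n^\gamma\sigma_n\to\infty$. Then there are a nonzero $f\in\Ss(\R^d)$, radial in the first case, and numbers $|\hat\eps_n|\le\sigma_n$, such that $f$ vanishes on $\sqrt n\,S$ and $\hat f$ vanishes on $\sqrt{n+\hat\eps_n}\,S$ for all $n\ge\nu$.
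\end{theorem}

In particular, Kadec's theorem has no analogue for these formulas in any dimension. A related instability was found in \cite{BBRSS}: the Radchenko--Viazovska functions do not give a Riesz basis of the even part of $\Hh^1(\R)$.

Let us indicate where the exponents come from. Wirtinger's inequality, whose use for Fourier uniqueness is due to \cite{KNS}, and a commutator estimate show that a function with small samples has the form $e^{\pi i|x|^2}\phi_++e^{-\pi i|x|^2}\phi_-$, where $\phi_\pm$ vary slowly compared with the exponentials. If $f(-x)=\epsilon f(x)$, the two vanishing conditions then say roughly that
\[
(i^de^{i\Delta/2\pi}-\epsilon)\phi_+=V\phi_+,
\]
with a potential $V$ of size $|\eps_n|+|\hat\eps_n|$ at $|x|=\sqrt n$. If $i^d=\epsilon$, the operator on the left resembles the Laplacian at low frequencies, and the critical size of a potential is $|x|^{-2}$. Otherwise it resembles a Helmholtz operator, and the critical size is $|x|^{-1}$. Accordingly, the positive results come from Carleman inequalities, and the harder counterexample is modelled on the embedded eigenvalue of von Neumann and Wigner \cite{NW}. Theorem A enters only through a compactness argument, so we obtain no explicit value of $\delta$.

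Our last result concerns the question of Hedenmalm and Montes-Rodr\'iguez \cite{HM} on Heisenberg uniqueness for the hyperbola and a perturbed lattice cross.

\begin{theorem}\label{thm:hup}
For each $A>0$ there are an integer $b$ and $\delta>0$ with the following property. Let $\eps_0=\hat\eps_0=0$ and $|\eps_n|+|\hat\eps_n|\le\min(\delta,A/|n|)$ for $n\in\Z\setminus\{0\}$. If $g\in\Hh^b(\R)$ and
\[
\int_\R g(\tau)e^{\pi i(n+\eps_n)\tau}d\tau=\int_\R g(\tau)e^{\pi i(n+\hat\eps_n)/\tau}d\tau=0\qquad(n\in\Z),
\]
then $g=0$.
\end{theorem}

This was proved in \cite[Theorem 3]{RSt} for a class of even $g$ and perturbations of size $\delta n^{-7}$. The results of \cite{RR} allow much rougher $g$, but in this normalization they need all gaps to be at most $1$.

\section{Estimates on the unperturbed spheres}\label{sec:unperturbed}

The goal of this section is Proposition \ref{prop:key}, on which Theorems \ref{thm:radial} and \ref{thm:main} depend. The counterexamples in \S\ref{sec:sharp} use only the notation and formula \eqref{eq:chirp}.

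\subsection{Set up}
Put $D=(2\pi i)^{-1}\nabla$ and
\[
X=|x|^2,\qquad P=|D|^2,\qquad Y=P-X,\qquad L_{jk}=x_jD_k-x_kD_j .
\]
We write $L=(L_{jk})_{j<k}$ and $L^2=\sum_{j<k}L_{jk}^2=-\Delta_S/4\pi^2$. For $d=1$ we have $S=\{\pm1\}$ and $L=0$. Norms of vectors are $\ell^2$-sums. The Fourier transform commutes with $L$ and anticommutes with $Y$.

In \S\ref{sec:unperturbed} and \S\ref{sec:perturbed}, $s\ge2d+6$ is an even integer. \emph{The letter $K$ denotes constants that depend only on $d$, while $C$ may also depend on $s$ and $A$.} This distinction is what allows $A$ to be arbitrary.

An operator \emph{of degree $l$} is a polynomial of degree at most $l$ in $x$ and $D$. Its principal symbol is its homogeneous part of degree $l$, as a function of $(x,\xi)$. We recall some standard facts, for which see \cite[Chapter IV]{Sh}. Such an operator maps $\Hh^{a+l}$ boundedly to $\Hh^a$, and $P+X:\Hh^{a+2}\to\Hh^a$ is an isomorphism. The Schwartz space is dense in $\Hh^a$. For $b<a$ the inclusion $\Hh^a\subset\Hh^b$ is compact, and $\|f\|_b\le\eta\|f\|_a+C_\eta\|f\|_0$ for each $\eta>0$. For $a\ge d$ we have $|f(x)|\le C_a(1+|x|)^{d-a}\|f\|_a$.

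If $T$ is symmetric of degree $2a$ and has nonnegative principal symbol, then
\begin{equation}\label{eq:garding}
\langle Tf,f\rangle\ge-\tfrac12\|f\|_a^2-C_T\|f\|_0^2 .
\end{equation}
Indeed, the anti-Wick quantization of that symbol is nonnegative and differs from $T$ by an operator of degree $2a-1$, whose quadratic form is $O(\|f\|_a\|f\|_{a-1})$. Since $\|f\|_a^2=\langle(X^a+P^a)f,f\rangle$, comparison of principal symbols gives, for $T$ of degree $l$,
\begin{equation}\label{eq:uniform}
\|Tf\|_a\le K_T\|f\|_{a+l}+C_{a,T}\|f\|_0,\qquad \|f\|_{a+2}\le K\|(P+X)f\|_a+C_a\|f\|_0,
\end{equation}
with $K_T$ independent of $a$. If $m$ is smooth and bounded with all its derivatives, then $m(D)$ is bounded on each $\Hh^a$, and commuting monomials through it gives
\begin{equation}\label{eq:mult}
|m(D)f|_a\le\|m\|_\infty|f|_a+C_{a,m}\|f\|_{a-1}.
\end{equation}

For $f\in\Ss(\R^d)$ we define
\begin{gather*}
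\Sigma(f)^2=\sum_{n\ge1}n^{s+d/2}\int_S|f(\sqrt n\zeta)|^2d\zeta,\\
E(f)^2=\|Yf\|_{s-1}^2+\|Lf\|_{s-1}^2,\qquad Q(f)=\big\langle Y|x|^sf,|x|^sf\big\rangle .
\end{gather*}

\subsection{Wirtinger's inequality and a commutator estimate}
We work in the variable $t=|x|^2$, as is done for $d=4$ in \cite{RR}. To a function $h$ on $\R^d$ we attach $v(t,\zeta)=t^{d/4}h(\sqrt t\zeta)$, and we write $v'=\partial_tv$. We have $dx=\frac12t^{d/2-1}dt\,d\zeta$ and $\Delta=4t\partial_t^2+2d\,\partial_t+t^{-1}\Delta_S$. Hence, with $c_d=d(d-4)/16\pi^2$,
\begin{equation}\label{eq:polar}
t^{d/4}\big(Yh-X^{-1}(L^2+c_d)h\big)(\sqrt t\zeta)=-\pi^{-2}t\,(v''+\pi^2v).
\end{equation}
If $h$ is sufficiently regular and vanishes to second order at the origin, it follows that
\begin{equation}\label{eq:form}
\langle Yh,h\rangle=\frac1{2\pi^2}\int_S\int_0^\infty\big(|v'|^2-\pi^2|v|^2\big)dt\,d\zeta+\big\langle X^{-1}(L^2+c_d)h,h\big\rangle .
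\end{equation}
Wirtinger's inequality says that $\int_n^{n+1}(|v'|^2-\pi^2|v|^2)dt\ge0$ if $v(n)=v(n+1)=0$. We first use it to extend the uniqueness theorem of \cite{St} to finite regularity.

\begin{lemma}\label{lem:unique}
Let $f\in\Hh^a$ with $a\ge a_0(d)$, and let $f$ be even if $d=1$. If $f$ and $\hat f$ vanish on $\sqrt n\,S$ for all $n\ge\nu$, then $f=0$.
\end{lemma}

\begin{proof}
By density, Theorem A holds for radial $f\in\Hh^a$ when $a>2d+4$. This settles the radial case, and in particular $d=1$. For $d\ge2$ the hypotheses are preserved by projection onto a spherical harmonic. So we may assume that $f(x)=\mathcal Y(x)g(|x|)$, with $\mathcal Y$ a homogeneous harmonic polynomial of degree $m\ge1$. On such functions $L^2+c_d=c_{d+2m}$.

Suppose that $m\ge2$ and $c_{d+2m}>(\nu+1)^2$. By \eqref{eq:form},
\[
2\pi^2\langle Yf,f\rangle=\int_S\int_0^\infty\big(|v'|^2-\pi^2(1-c_{d+2m}t^{-2})|v|^2\big)dt\,d\zeta .
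\]
The integrand is nonnegative for $t\le\nu+1$, and Wirtinger's inequality applies beyond that point. So $\langle Yf,f\rangle>0$ unless $f=0$. The same holds for $\langle Y\hat f,\hat f\rangle=-\langle Yf,f\rangle$, whence $f=0$.

Only finitely many $m$ remain. For these, regard $g$ as a radial function on $\R^{d+2m}$. By Bochner's relation $\hat f=i^{-m}\mathcal Y\hat g$, it lies in $\Hh^a(\R^{d+2m})$. Both $g$ and $\hat g$ vanish at $\sqrt n$ for $n\ge\nu(d+2m)\ge\max(1,\nu)$. For large $a$ the radial case gives $g=0$.
\end{proof}

\begin{lemma}\label{lem:wirtinger}
For $f\in\Ss(\R^d)$ we have
\begin{align}
Q(f)&\ge|Lf|_{s-1}^2-K\Sigma(f)\big(\Sigma(f)+E(f)\big)-C\|f\|_{s-1}^2,\label{eq:wirt}\\
|f|_{s+1}&\le K\big(\Sigma(f)+|Df|_s\big)+C|f|_{s-1}.\label{eq:poincare}
\end{align}
\end{lemma}

\begin{proof}
Let $v$ be attached to $h=|x|^sf$ and extended by zero to $t\le0$. Then $v(\cdot,\zeta)\in H^2(\R)$ and $\sum_n\int_S|v(n,\zeta)|^2d\zeta=\Sigma(f)^2$. Summing the inequalities $\int_n^{n+1}|v|^2\le2|v(n)|^2+2\int_n^{n+1}|v'|^2$ gives \eqref{eq:poincare}.

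Fix $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta(0)=1$, and let $e=\sum_nv(n,\zeta)\beta(t-n)$. Apply Wirtinger's inequality to $v-e$, expand, and integrate the cross term by parts. With norms in $L^2(\R\times S)$, this gives
\[
\|v'\|^2-\pi^2\|v\|^2\ge-2\|v''+\pi^2v\|\,\|e\|-\|e'\|^2\ge-K\Sigma(f)\big(\|v''+\pi^2v\|+\Sigma(f)\big).
\]
The function $Yh-|x|^sYf$ is a linear combination of $|x|^{s-2}x\cdot\nabla f$ and $|x|^{s-2}f$. So \eqref{eq:polar} and \eqref{eq:uniform} give
\[
\|v''+\pi^2v\|\le K\big(|Yf|_{s-1}+|L^2f|_{s-3}\big)+C\|f\|_{s-1}\le KE(f)+C\|f\|_{s-1}.
\]
Now \eqref{eq:wirt} follows from \eqref{eq:form} and $C\Sigma(f)\|f\|_{s-1}\le\Sigma(f)^2+C^2\|f\|_{s-1}^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $f\in\Ss(\R^d)$ we have $Q(f)+Q(\hat f)\le-\frac12\|Yf\|_{s-1}^2+C\|f\|_{s-1}^2$.
\end{lemma}

\begin{proof}
The left side is $-\langle Tf,f\rangle$, where $T=P^{s/2}YP^{s/2}-X^{s/2}YX^{s/2}$. Denote Weyl quantization by a superscript $w$. For polynomials $a,b$ in $(x,\xi)$, the operator $a^wb^wa^w-(a^2b)^w$ has degree $2\deg a+\deg b-4$, because the Poisson brackets in the composition formula cancel. We have
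\[
(|\xi|^{2s}-|x|^{2s})(|\xi|^2-|x|^2)=(|\xi|^2-|x|^2)^2q,\qquad q=\sum_{j=0}^{s-1}|x|^{2j}|\xi|^{2(s-1-j)}.
\]
Therefore $T-Yq^wY$ has degree $2s-2$, and its quadratic form is bounded by $C\|f\|_{s-1}^2$. Since $q\ge|x|^{2s-2}+|\xi|^{2s-2}$, inequality \eqref{eq:garding} gives $\langle q^wYf,Yf\rangle\ge\frac12\|Yf\|_{s-1}^2-C\|Yf\|_0^2$.
\end{proof}

Adding \eqref{eq:wirt} for $f$ and for $\hat f$, and using Lemma \ref{lem:comm}, we obtain
\begin{equation}\label{eq:E}
E(f)\le K\big(\Sigma(f)+\Sigma(\hat f)\big)+C\|f\|_{s-1}.
\end{equation}

\subsection{Splitting into two chirps}
Let $M$ be multiplication by $e^{\pi i|x|^2}$, and let $U=e^{\pi i(d/4-P)}$ be convolution with the same function. Both operators and their inverses are bounded on each $\Hh^a$. We say that $\phi$ has \emph{parity} $\epsilon\in\{\pm1\}$ if $\phi(-x)=\epsilon\phi(x)$. For such $\phi$, completing the square gives
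\begin{equation}\label{eq:chirp}
\mathcal F(M\phi)=M^{-1}U\phi,\qquad \mathcal F(M^{-1}\phi)=\epsilon MU^{-1}\phi .
\end{equation}

Let $f\in\Ss(\R^d)$ have parity $\epsilon$. A \emph{splitting} of $f$ is a pair of Schwartz functions $(\phi_+,\phi_-)$ of parity $\epsilon$ with $f=M\phi_++M^{-1}\phi_-$. Then $(\epsilon U^{-1}\phi_-,U\phi_+)$ is a splitting of $\hat f$. We put
\[
g=\phi_++\phi_-,\qquad\tilde g=U\phi_++\epsilon U^{-1}\phi_- .
\]
Since $M=M^{-1}=\pm1$ on $\sqrt n\,S$, we have $\Sigma(g)=\Sigma(f)$ and $\Sigma(\tilde g)=\Sigma(\hat f)$. Eliminating $\phi_-$ gives
\begin{equation}\label{eq:model}
\Theta(P)\phi_+=U\tilde g-\epsilon g,\qquad\text{where}\quad\Theta(z)=i^de^{-2\pi iz}-\epsilon .
\end{equation}
The zeros of $\Theta$ are simple and form a set $\lambda_0+\Z$ with $\lambda_0\in\{0,\frac14,\frac12,\frac34\}$. We have $\lambda_0=0$ exactly when $i^d=\epsilon$.

\begin{lemma}\label{lem:split}
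There is a splitting, depending linearly on $f$, such that $\|\phi_\pm\|_{s-1}\le C\|f\|_{s-1}$ and
\[
\|D\phi_\pm\|_s\le C\big(E(f)+\|f\|_{s-1}\big),\qquad |Dg|_s+|D\tilde g|_s\le KE(f)+C\|f\|_{s-1}.
\]
\end{lemma}

\begin{proof}
Let $h=\frac12(P+X)^{-1}f$, $f_\pm=|D\pm x|^2h$ and $\phi_\pm=M^{\mp1}f_\pm$. Then $f=f_++f_-$, and the first bound is clear. Use the polynomial identity
\[
a_j|b|^2=b_j(a\cdot b)+\sum_kb_k(a_jb_k-a_kb_j)
\]
with $a=\xi\mp x$ and $b=\xi\pm x$. It shows that, up to an operator of degree $1$,
\[
(D_j\mp x_j)|D\pm x|^2=(D_j\pm x_j)Y\mp2\sum_k(D_k\pm x_k)L_{jk}.
\]
The operator $P+X$ commutes with $L$, and $[P+X,Y]$ has degree $2$. Hence \eqref{eq:uniform} gives
\[
\|(D\mp x)f_\pm\|_s\le K\big(\|Yh\|_{s+1}+\|Lh\|_{s+1}\big)+C\|h\|_{s+1}\le KE(f)+C\|f\|_{s-1}.
\]
Finally $(D\mp x)f_\pm=M^{\pm1}D\phi_\pm$, and $\|M^{\pm1}D\phi_\pm\|_s^2=|D\phi_\pm|_s^2+|DU^{\pm1}\phi_\pm|_s^2$ by \eqref{eq:chirp}.
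\end{proof}

To exploit \eqref{eq:model} we need two classical Carleman inequalities. The first is essentially \cite[Proposition 14.7.1]{Ho}. We include the proofs because the dependence on $s$ matters.

\begin{lemma}\label{lem:carleman}
Let $u\in\Ss(\R^d)$.
\begin{enumerate}[(i)]
\item If $\lambda>0$, then $|u|_s\le\pi(s\lambda)^{-1/2}|(P-\lambda)u|_{s+1}$.
\item If $d$ is even and $u$ has parity $i^d$, then $|u|_{s-1}\le4\pi^2s^{-1}|Pu|_{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(y,\zeta)=e^{(s-1+d/2)y}u(e^y\zeta)$. With norms in $L^2(\R\times S)$, we have $|u|_{s-1}=\|v\|$, $|u|_s=\|e^yv\|$ and
\[
4\pi^2|(P-\lambda)u|_{s+1}=\|(\Lambda-2s\partial_y)v\|,\qquad\Lambda=\partial_y^2+s^2-(\tfrac d2-1)^2+\Delta_S+4\pi^2\lambda e^{2y}.
\]
The square of the last norm is at least $-4s\real\langle\Lambda v,\partial_yv\rangle=16\pi^2s\lambda\|e^yv\|^2$, which proves (i).

For $\lambda=0$, the operator $\Lambda-2s\partial_y$ acts on spherical harmonics of degree $m$ as the Fourier multiplier $(i\eta-s)^2-(m+\frac d2-1)^2$ in $y$. In case (ii), $m+\frac d2-1$ is a positive odd integer for each degree that occurs. Since $s$ is even, the multiplier has modulus at least $s$.
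\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
Let $f_j\in\Ss(\R^d)$ have parity $\epsilon$. Suppose that $\|f_j\|_0\to0$, that $\|f_j\|_{s-1}$ is bounded, and that $\Sigma(f_j)+\Sigma(\hat f_j)\le1$.
\begin{enumerate}[(i)]
\item If $i^d\ne\epsilon$, then $\limsup\|f_j\|_s\le Ks^{-1/6}$.
\item If $i^d=\epsilon$, then $\limsup\|f_j\|_{s-1}\le Ks^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $j$. The hypotheses are symmetric in $f$ and $\hat f$, so it suffices to bound $|f|_s$ in (i) and $|f|_{s-1}$ in (ii). Write $h=O_a$ if the sequence $h$ is bounded in $\Hh^a$ and tends weakly to zero in $L^2$. By compactness, this implies $\|h\|_{a-1}\to0$. The weak convergence will always be automatic, since $h$ will be the image of $f$ under a fixed bounded map $\Hh^{s-1}\to L^2$.

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, $\chi=1$ on $[-\frac18,\frac18]$ and $\sum_{l\in\Z}\chi(\cdot-l)=1$. For any $h$, put $h^\flat=\chi(8P)h$ and $h^\sharp=h-h^\flat$.

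\emph{Step 1: good splittings.} Call a splitting \emph{good} if $\phi_\pm=O_{s-1}$ and $D\phi_\pm=O_s$. By \eqref{eq:E}, the splitting of Lemma \ref{lem:split} is good. Every good splitting has the following properties.
\begin{enumerate}[(a)]
\item $g,\tilde g=O_{s+1}$, and $|g|_{s+1}+|\tilde g|_{s+1}\le K(1+|Dg|_s+|D\tilde g|_s)+o(1)$.
\item $\phi_\pm^\sharp=O_s$.
\item $m(P)\phi_\pm=O_{s+1}$ if $m\in C_c^\infty([0,\infty))$ and $\Theta$ has no zero in the support of $m$.
\end{enumerate}
Indeed, \eqref{eq:poincare} bounds $|g|_{s+1}$, while $|\hat g|_{s+1}\le\|Dg\|_s$. So $g=O_{s+1}$, and then the last term in \eqref{eq:poincare} tends to zero. The same applies to $\tilde g$, which proves (a). For (b), write $\phi_\pm^\sharp=\sum_km_k(D)D_k\phi_\pm$ with $m_k(\xi)=(1-\chi(8|\xi|^2))\xi_k|\xi|^{-2}$. Property (c) follows from (a), \eqref{eq:model} and $\phi_-=g-\phi_+$.

\emph{Step 2: proof of (i).} Take the splitting of Lemma \ref{lem:split}. Here $\lambda_0\ge\frac14$, so (c) applies to $\phi_\pm^\flat$. With (b) this gives $f=O_s$, and so $\|f\|_{s-1}\to0$. Now \eqref{eq:E}, Lemma \ref{lem:split} and (a) give
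\begin{equation}\label{eq:gbound}
|g|_{s+1}+|\tilde g|_{s+1}\le K+o(1).
\end{equation}
Let $\lambda_l=\lambda_0+l$. On $[0,\infty)$ put $\chi_l=\chi(\cdot-\lambda_l)$ for $l\ge1$, and $\chi_0=1-\sum_{l\ge1}\chi_l$. The functions $(z-\lambda_l)\chi_l(z)/\Theta(z)$ are smooth, compactly supported and bounded by $K$ on $[0,\infty)$. By \eqref{eq:model}, \eqref{eq:mult}, \eqref{eq:gbound} and Lemma \ref{lem:carleman}(i),
\[
|\chi_l(P)\phi_+|_s\le Ks^{-1/2}|(P-\lambda_l)\chi_l(P)\phi_+|_{s+1}\le Ks^{-1/2}+o(1).
\]
For an integer $B\ge1$, the function $\sum_{l>B}\chi_l$ vanishes on $[0,B]$. Arguing as for (b) and using \eqref{eq:mult}, we get
\[
\Big|\sum_{l>B}\chi_l(P)\phi_+\Big|_s\le KB^{-1/2}|D\phi_+|_s+o(1).
\]
The proof of Lemma \ref{lem:split} shows that $|D\phi_+|_s\le KE(f)+C\|f\|_{s-1}\le K+o(1)$. Therefore
\[
|f|_s\le2|\phi_+|_s+|g|_s\le K(Bs^{-1/2}+B^{-1/2})+o(1),
\]
and we take $B=\lceil s^{1/3}\rceil$.

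\emph{Step 3: removing the low frequencies.} From now on $\lambda_0=0$. The error term in \eqref{eq:E} is now as large as the quantity to be bounded, so we first apply the preceding lemmas to a function for which it is negligible. Take a good splitting and put
\[
F=M\phi_+^\sharp+M^{-1}\phi_-^\sharp,\qquad w=M^{-1}g^\flat .
\]
By (a) and (b), $F$ and $w$ tend to zero in $\Hh^{s-1}$. We claim that
\begin{equation}\label{eq:EF}
E(F)\le K+o(1).
\end{equation}

The difference $f-(F+w)=(M-M^{-1})\phi_+^\flat$ vanishes on all the spheres $\sqrt n\,S$, so $\Sigma(F+w)\le1$. The operators $MYM^{-1}=P-x\cdot D-D\cdot x$ and $MLM^{-1}=L$ have degree one in $x$, and all derivatives of $g^\flat$ are $O_{s+1}$. Thus $E(w)\le C\|g\|_s\to0$. Next,
\[
Q(F+w)-Q(F)=2\real\langle M^2\phi_+^\sharp+\phi_-^\sharp,G\rangle+\langle g^\flat,G\rangle,\qquad G=|x|^sMYM^{-1}|x|^sg^\flat .
\]
Here $(1+|x|)^{-s}(|G|+|DG|)$ is bounded in $L^2$. Also $G=\chi(P)G$, because $|x|^s$ is a polynomial. It follows that
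\[
|\langle g^\flat,G\rangle|\le C\|g\|_s\to0,\qquad|\langle\phi_-^\sharp,G\rangle|\le C\|\chi(P)\phi_-^\sharp\|_s\to0,
\]
the second limit by (c). In the remaining term we use $e^{2\pi i|x|^2}=(1+2|x|^2)^{-1}(1+x\cdot D)e^{2\pi i|x|^2}$ and integrate by parts. This gives
\[
|\langle M^2\phi_+^\sharp,G\rangle|\le C\big(\|\phi_+^\sharp\|_{s-1}+\|D\phi_+^\sharp\|_{s-1}\big)\to0 .
\]
So $Q(F+w)=Q(F)+o(1)$, and \eqref{eq:wirt} applied to $F+w$ yields
\[
Q(F)\ge\tfrac12|LF|_{s-1}^2-K(1+E(F))-o(1).
\]
The same construction, applied to the good splitting $(\epsilon U^{-1}\phi_-,U\phi_+)$ of $\hat f$, produces $\hat F$ in place of $F$. So the last inequality holds for $\hat F$ too. Adding the two and using Lemma \ref{lem:comm} proves \eqref{eq:EF}.

\emph{Step 4: proof of (ii).} Let $(\psi_+,\psi_-)$ be the splitting of $F$ given by Lemma \ref{lem:split}. Then $\phi_\pm^\flat+\psi_\pm$ is a new good splitting of $f$. For it, $g$ and $\tilde g$ are replaced by
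\[
g^\flat+\psi_++\psi_-\qquad\text{and}\qquad\tilde g^\flat+U\psi_++\epsilon U^{-1}\psi_- .
\]
We have $|Dg^\flat|_s+|D\tilde g^\flat|_s\to0$. So \eqref{eq:EF}, Lemma \ref{lem:split} and (a) show that \eqref{eq:gbound} holds for the new splitting, which we now call $(\phi_+,\phi_-)$. The function $z\chi(8z)/\Theta(z)$ is smooth. Hence \eqref{eq:model} and \eqref{eq:mult} give $|P\phi_+^\flat|_{s+1}\le K+o(1)$. By (a), (b) and Lemma \ref{lem:carleman}(ii),
\[
|f|_{s-1}\le2|\phi_+^\flat|_{s-1}+o(1)\le Ks^{-1}+o(1).\qedhere
\]
\end{proof}

\section{Interpolation from perturbed spheres}\label{sec:perturbed}

In this section we prove Theorems \ref{thm:radial} and \ref{thm:main}. Let $\gamma\in\{\frac12,1\}$ and $a=s+1-2\gamma$. We first compare perturbed and unperturbed samples.

\begin{lemma}\label{lem:compare}
Let $p$ be a $(\gamma,A,\delta)$-perturbation with $\delta\le\frac12$. For $f\in\Ss(\R^d)$ we have $\Sigma_p(f)\le C\|f\|_{s+1}$ and
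\[
\Sigma(f)\le\Sigma_p(f)+K(1+A)\|f\|_a+C\delta E(f)+C\|f\|_0 .
\]
\end{lemma}

\begin{proof}
The terms with $n<s$ contribute at most $C\|f\|_{L^\infty}\le\|f\|_a+C\|f\|_0$ to either sample norm. Let $n\ge s$, $I_n=[n-\frac12,n+\frac12]$ and $F(t,\zeta)=f(\sqrt t\zeta)$. Put $Z=\frac12x\cdot\nabla=t\partial_t$, an operator of degree $2$, so that $t^2\partial_t^2=Z^2-Z$. For $t\in I_n$ and $0\le b\le s+1$ we have $n^{b+d/2-1}\le Kt^{b+d/2-1}$. Hence, for $k\in\{0,1,2\}$ and $2k\le b\le s+1$, \eqref{eq:uniform} gives
\begin{equation}\label{eq:trace}
\sum_{n\ge s}n^{b+d/2-1}\int_{I_n}\int_S|\partial_t^kF|^2d\zeta\,dt\le K\|f\|_b^2+C\|f\|_0^2 .
\end{equation}

For $G\in C^\infty(S)$ and $0<h\le1$, let $\mathcal M_hG(\zeta)=\sup_{|\zeta'-\zeta|\le h}|G(\zeta')-G(\zeta)|$. Apply the Sobolev inequality to the gradient of $G$ on a cap of radius $h$, and integrate over the centre of the cap. This gives
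\begin{equation}\label{eq:caps}
\|\mathcal M_hG\|_{L^2(S)}\le K\sum_{1\le|I|\le d}h^{|I|}\|L^IG\|_{L^2(S)},
\end{equation}
where $L^I$ runs over products of $|I|$ of the operators $L_{jk}$. Now move from $\sqrt n\zeta$ to $p_n(\zeta)$ first along the ray and then along the sphere. By \eqref{eq:pert} and the Sobolev inequality on $I_n$,
\begin{align*}
|f(\sqrt n\zeta)-f(p_n(\zeta))|^2&\le KA^2n^{-2\gamma}\int_{I_n}\big(|\partial_tF|^2+|\partial_t^2F|^2\big)dt\\
&\quad+K\int_{I_n}\big((\mathcal M_{\delta/n}F)^2+(\mathcal M_{\delta/n}\partial_tF)^2\big)dt .
\end{align*}
Multiply by $n^{s+d/2}$, integrate over $S$ and sum over $n\ge s$. By \eqref{eq:trace} with $b=a$, the first term contributes at most $KA^2\|f\|_a^2+C\|f\|_0^2$. By \eqref{eq:caps} and \eqref{eq:trace}, the second contributes at most
\[
C\delta^2\sum_{1\le|I|\le d}\|L^If\|_{s+1-2|I|}^2\le C\delta^2\|Lf\|_{s-1}^2 .
\]
Both assertions now follow from the triangle inequality, since \eqref{eq:trace} with $b=s+1$ gives $\Sigma(f)\le C\|f\|_{s+1}$.
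\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:radial} and \ref{thm:main}]
We prove \eqref{eq:main} for all $f$ when $d\ge2$ and $\gamma=\gamma(d)$, and for radial $f$ when $\gamma=\gamma_\rad(d)$. The upper bound is in Lemma \ref{lem:compare}, so by density we may work with Schwartz functions.

Suppose that the lower bound fails for every choice of $\delta$ and $C$. Then there are $\delta_j\to0$, corresponding perturbations $p^j,\hat p^j$, and functions $f_j$ such that
\[
\|f_j\|_a=1,\qquad\Sigma_{p^j}(f_j)+\Sigma_{\hat p^j}(\hat f_j)\to0 .
\]
After passing to a subsequence, $f_j\to f$ in $\Hh^{s-2}$. Then $f_j\to f$ and $\hat f_j\to\hat f$ uniformly, so $f$ and $\hat f$ vanish on $\sqrt n\,S$ for $n\ge\nu$. For large $s$, Lemma \ref{lem:unique} gives $f=0$. Apply Lemma \ref{lem:compare} to $f_j$ and $\hat f_j$, and absorb the term $C\delta_jE(f_j)$ by means of \eqref{eq:E}. We find that
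\[
\Sigma(f_j)+\Sigma(\hat f_j)\le K(1+A)\qquad\text{for large }j .
\]

Now apply Proposition \ref{prop:key} to the even and odd parts of $f_j$, divided by $K(1+A)$. If $\gamma=\frac12$, then $a=s$ and no part of parity $i^d$ occurs, by the definitions of $\gamma(d)$ and $\gamma_\rad(d)$. So only case (i) arises. If $\gamma=1$, then $a=s-1$, and a part that falls under case (i) tends to zero in $\Hh^a$. Either way $1\le K(1+A)s^{-1/6}$, which is false for $s\ge s_0(d,A)$. This proves \eqref{eq:main}.

Consider the map $f\mapsto(f\circ p_n,\hat f\circ\hat p_n)_{n\ge\nu}$ into the orthogonal sum of copies of $L^2(S)$ with weights $(1+n)^{s+d/2}$. By \eqref{eq:main}, its inverse extends to a bounded map from the closure of its range to $\Hh^{s-1}$. Extend this map by zero on the orthogonal complement, and let $T_n,\tilde T_n$ be its restrictions to the summands. This gives the formula in Theorem \ref{thm:main}. In the radial case we take $u_n(\zeta)=\zeta$ and restrict to radial $f$. The functions $h_n=T_n1$ and $\tilde h_n=\tilde T_n1$ then have the properties stated in Theorem \ref{thm:radial}.
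\end{proof}

\begin{corollary}\label{cor:discrete}
For $d\ge2$ there is $\delta>0$ with the following property. For $n\ge1$, let $Z_n,\hat Z_n\subset S$ be finite and $\delta/n$-dense in $S$, and let $Z_0,\hat Z_0\subset S$ be nonempty. If $f\in\Ss(\R^d)$ vanishes on $\sqrt n\,Z_n$ and $\hat f$ vanishes on $\sqrt n\,\hat Z_n$ for all $n\ge\nu$, then $f=0$. In particular, $O_d(n^{d-1})$ points on the $n$-th sphere suffice.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, take $\eps_n=0$ and let $u_n(\zeta)$ be a point of $Z_n$ nearest to $\zeta$. Define $\hat p$ likewise.
\end{proof}

\begin{remark}
The sets in \cite[Corollary 4.1]{RSt} have $n^{O(n)}$ points on the $n$-th sphere, and Viazovska \cite{Vi} reduced this to a large power of $n$ using spherical designs. Ours have $O(R^{2d})$ points in the ball of radius $R$. This is the order attained by Adve's uniqueness sets \cite{Ad}, which are deformed lattices, and also the order of his non-uniqueness sets.
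\end{remark}

\section{Non-uniqueness beyond the threshold}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. Until the final proof, all functions are radial, $r=|x|$ and $\gamma=\gamma_\rad(d)$.

\subsection{Set up}
Let $\lambda$ be the fractional part of $d/4$, so that $U=\pm e^{-\pi i(P-\lambda)}$. We take $f=\sin(\pi|x|^2)\phi$, with $\phi$ a real radial Schwartz function. Then $f(\sqrt n)=0$ for all $n\ge0$. By \eqref{eq:chirp}, $\hat f(\sqrt t)=\pm G(t)$, where
\begin{equation}\label{eq:G}
G(t)=\imag\big(e^{\pi it}\Psi(\sqrt t)\big),\qquad\Psi=e^{\pi i(P-\lambda)}\phi .
\end{equation}
We will make $G$ change sign close to each integer. The following lemma is used to compute $\Psi$.

\begin{lemma}\label{lem:taylor}
Let $H=P-\lambda'$ with $0\le\lambda'\le9$, and let $W>0$ be a function on $\R^d$ such that $\log W$ has Lipschitz constant $C_0$. If $\psi\in\Ss(\R^d)$ and $|H^3\psi|\le W$, then
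\[
e^{\pi iH}(1+H)e^{-H}\psi=\psi+\pi iH\psi-\tfrac12(1+\pi^2)H^2\psi+O_{d,C_0}(W).
\]
\end{lemma}

\begin{proof}
Let $F(z)=(1+z)e^{(\pi i-1)z}$. By Taylor's formula the error is $\frac12\int_0^1(1-u)^2F'''(uH)H^3\psi\,du$. The operator $F'''(uH)$ is convolution with a polynomial times a complex Gaussian, and this kernel is $O(u^{-d/2}e^{-c|x|^2/u})$ for some $c>0$. Its integral against $e^{C_0|x|}$ is therefore bounded for $0<u\le1$.
\end{proof}

Fix a smooth nondecreasing $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. We choose, in this order, a large number $\omega_0$, a larger number $R$, and a sequence with $R_1\ge R$ and $R_{j+1}\ge2R_j$. Put
\[
\ell(r)=R+(r-R)\eta(r/R),\qquad\omega(r)=\omega_0+\sum_{j\ge1}\eta(r/R_j),\qquad\rho=\omega/\ell .
\]
These functions are constant on $[0,R]$. We have $\ell\asymp\max(r,R)$, $\rho^{(p)}=O(\rho\ell^{-p})$ and $r\rho(r)\to\infty$. Unless stated otherwise, implied constants depend only on $d$ and on the order $p$ of a derivative.

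The sequence $\sigma_n\max(n,R^2)^\gamma$ tends to infinity with $n$, and its infimum tends to infinity with $R$. So for every large $R$ we can choose the $R_j$ so sparse that
\begin{equation}\label{eq:slow}
\omega^8\le\ell\quad\text{everywhere},\qquad2\,\omega(\sqrt n)^4\,\ell(\sqrt n)^{-2\gamma}\le\sigma_n\quad(n\ge0).
\end{equation}

\subsection{Dimensions divisible by four}\label{sec:four}
Here $\lambda=0$ and $\gamma=1$. Let
\[
\psi=\exp\Big(-\int_0^r\eta(u/R)\rho(u)\,du\Big),\qquad\phi=(1+P)e^{-P}\psi .
\]
Since $r\rho\to\infty$, $\psi$ is a Schwartz function. Also $P^q\psi=O(\rho^2\psi)$ for $q=1,2,3$. Lemma \ref{lem:taylor} gives $\Psi=(1+O(\rho^2))\psi$, and so
\[
G(t)=\psi(\sqrt t)\big(\sin\pi t+O(\rho(\sqrt t)^2)\big).
\]
Hence $G$ changes sign within $O(\rho(\sqrt n)^2)$ of each $n\ge1$. For large $\omega_0$, this distance is at most $\sigma_n$ by \eqref{eq:slow}.

\subsection{The other dimensions}\label{sec:other}
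Now $\lambda\in\{\frac14,\frac12,\frac34\}$ and $\gamma=\frac12$. The function $\phi$ will oscillate at a frequency close to $k=2\pi\sqrt\lambda$. The difficulty is that $\imag\Psi$ must be very small at the zeros of $\real\Psi$. We achieve this by lowering the frequency slightly and adding a third harmonic. Put $H_j=P-j^2\lambda$ for $j=1,3$. As $8\lambda$ is an even integer, $e^{\pi iH_1}=e^{\pi iH_3}$.

\subsubsection{The construction}
Let $c=(d-1)(d-3)/4$. We recall the phase representation of Bessel functions \cite[\S10.18]{DLMF}:
\[
\sqrt{\pi z/2}\,J_{d/2-1}(z)=\vartheta'(z)^{-1/2}\sin\vartheta(z)\qquad(z>0).
\]
Here $\vartheta'>0$, the function $(\vartheta')^{-1/2}e^{i\vartheta}$ solves $y''+(1-cz^{-2})y=0$, and $(\vartheta'-1)^{(p)}=O(z^{-2-p})$ for $z\ge1$. Define
\[
\theta=\vartheta\Big(kr-\int_0^r\rho\Big),\qquad\beta=-\tfrac14\eta(r/R),\qquad\tau=\omega^6\ell^{-3}.
\]
By \eqref{eq:slow}, $\rho^3\le\tau\le\omega\tau\le\rho^2$. Define $\mu$ and the amplitude $a$ by
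\begin{equation}\label{eq:mu}
2\theta'\mu=\eta(r/\omega_0)\,\omega\tau+8\beta(k^2-\theta'^2),\qquad a=(\theta')^{-1/2}\exp\int_0^r\mu .
\end{equation}
Let
\[
\psi_1=r^{\frac{1-d}2}a\,(\sin\theta+\beta\cos\theta),\qquad\psi_3=-r^{\frac{1-d}2}a\,\beta\cos3\theta,\qquad\phi=\sum_{j=1,3}(1+H_j)e^{-H_j}\psi_j .
\]
Then
\begin{equation}\label{eq:psi}
\psi:=\psi_1+\psi_3=r^{\frac{1-d}2}a\sin\theta\,(1+2\beta\sin2\theta),\qquad\tfrac12\le1+2\beta\sin2\theta\le\tfrac32 .
\end{equation}

Define $\kappa$ by $4\pi^2(\lambda+\kappa)=(k-\rho(0))^2$, so that $-\kappa\asymp\rho(0)$. Let $\mathcal J$ be the entire function with $\mathcal J(z^2)=z^{1-d/2}J_{d/2-1}(z)$; its zeros are simple. For $r\le R$ we have $\psi_3=0$ and
\begin{equation}\label{eq:inner}
\psi_1=c_0\,\mathcal J\big(4\pi^2(\lambda+\kappa)r^2\big)\exp\int_0^r\mu,\qquad c_0\asymp1 .
\end{equation}
For $r\le\omega_0$ we have $\mu=0$. So there $\psi_1$ is smooth and $H_1\psi_1=\kappa\psi_1$. For $r\ge2R$ we have $\theta'=k-\rho+O(\ell^{-2})$, whence $\mu=-2\rho+O(\rho^2)\le-\rho$. So $a$ decays faster than any power, and $\psi_1$, $\psi_3$ and $\phi$ are Schwartz functions.

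\subsubsection{Estimates}
On $r\ge\omega_0$, direct differentiation gives, for any smooth $b$,
\[
-4\pi^2H_j\big(r^{\frac{1-d}2}ae^{ij\theta}b\big)=r^{\frac{1-d}2}ae^{ij\theta}\mathcal L_jb,
\]
where
\[
\mathcal L_jb=b''+2\Big(\frac{a'}a+ij\theta'\Big)b'+V_jb,\qquad V_j=\frac{a''}a-\frac c{r^2}+j^2(k^2-\theta'^2)+2ij\theta'\mu .
\]
The functions $\psi_1$ and $\psi_3$ are the real parts obtained from $b_1=\beta-i$ and $b_3=-\beta$.

On $r\ge R$, the $p$-th derivatives of $a'/a$ and $V_j$ are $O(\rho\ell^{-p})$, and those of $\theta'$ and $\beta$ are $O(\ell^{-p})$. Hence $\mathcal L_j^qb_j=O(\rho^q)$ for $q\le3$. On $\omega_0\le r\le R$ we have $\beta=0$, and Bessel's equation gives
\[
V_1=-4\pi^2\kappa+\mu'+\mu^2+(2i\theta'-\theta''/\theta')\mu .
\]
There $\mu=O(\omega_0\tau)$, and all derivatives of $\eta(r/\omega_0)$ and of $\theta'$ are $O(1/\omega_0)$. So $V_1=O(\rho)$ and all derivatives of $V_1$ are $O(\tau)$. It follows that $\mathcal L_1^qb_1=-iV_1^q+O(\tau)$ for $q\le3$. Thus on all of $\R^d$,
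\[
H_j^2\psi_j=O(\rho^2W_0),\qquad H_j^3\psi_j=O(\tau W_0),\qquad\text{where}\quad W_0=(1+r)^{\frac{1-d}2}\exp\int_0^r\mu .
\]

Fix $n\ge0$ and put $w=\omega(\sqrt n)^4/\ell(\sqrt n)$. By \eqref{eq:slow}, $w\le\omega_0^{-4}$ and $2w\le\sigma_n$. Let $|h|\le2w$ and $r^2=n+h\ge0$. Apply Lemma \ref{lem:taylor} to $\psi_1$ and $\psi_3$, with $W$ a multiple of $\tau W_0$. The functions $H_j^2\psi_j$ are real, so in \eqref{eq:G} they are multiplied by $\sin\pi h$, and $w\rho^2\asymp\tau$. We obtain
\begin{equation}\label{eq:Gapprox}
(-1)^nG(n+h)=\psi\sin\pi h+\pi(H_1\psi_1+H_3\psi_3)\cos\pi h+O(\tau W_0).
\end{equation}

The choice \eqref{eq:mu} was made so that
\[
\real(\mathcal L_1b_1+\mathcal L_3b_3)=2\theta'\mu-8\beta(k^2-\theta'^2)=\eta(r/\omega_0)\,\omega\tau .
\]
We have $\mathcal L_jb_j=O(\rho)$ and $e^{ij\theta}=\cos\theta+O(|\sin\theta|)$ for $j=1,3$. So for $r\ge2\omega_0$, \eqref{eq:psi} and \eqref{eq:Gapprox} give
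\begin{equation}\label{eq:Gfinal}
\frac{(-1)^nG(n+h)}{r^{(1-d)/2}a}=\sin\theta\,\big((1+2\beta\sin2\theta)\sin\pi h+O(\rho)\big)-\frac{\omega\tau}{4\pi}\cos\theta\cos\pi h+O(\tau).
\end{equation}

\subsubsection{Locating the zeros}

\begin{lemma}\label{lem:zeros}
If $\omega_0$ is large, and $R$ is large in terms of $\omega_0$, then $G$ changes sign in $[n-2w,n+2w]\cap[0,\infty)$ for every $n\ge0$.
\end{lemma}

\begin{proof}
First let $n>4\omega_0^2+1$. On our interval $\theta(\sqrt t)$ is increasing, with derivative $\asymp n^{-1/2}\gtrsim1/\ell$. So there are $t_-\in[n-2w,n-w]$ and $t_+\in[n+w,n+2w]$ at which $|\sin\theta|\gtrsim w/\ell$. Since $w\asymp\omega^3\rho$, the first term in \eqref{eq:Gfinal} has modulus $\gtrsim w^2/\ell\asymp\omega^2\tau$ at these points, and it dominates the others. Hence $(-1)^nG(t_\pm)$ has the sign of $\pm\sin\theta(\sqrt{t_\pm})$.

If $\sin\theta$ has the same sign at both points, we are done. Otherwise it vanishes at some $t_0$ between them. As $\theta$ is increasing and varies by less than $\pi$, the number $\cos\theta(\sqrt{t_0})=\pm1$ has the sign of $\sin\theta(\sqrt{t_+})$. At $t_0$ the second term in \eqref{eq:Gfinal} dominates, so $G(t_0)$ and $G(t_+)$ have opposite signs.

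Now fix $\omega_0$, let $n\le4\omega_0^2+1$, and allow implied constants to depend on $\omega_0$. Then $-\kappa\asymp R^{-1}$. In the bounded range of $r$ concerned, $\mu$ and $H_1\psi_1-\kappa\psi_1$ are $O(R^{-3})$. Take $h=-y\kappa>0$ with $y\in\{\frac34,\frac54\}$. By \eqref{eq:inner} and \eqref{eq:Gapprox},
\[
(-1)^nG(n-y\kappa)=\pi c_0(1-y)\kappa\,\mathcal J\Big(4\pi^2\big(\lambda n+\kappa(n-y\lambda)+O(\kappa^2)\big)\Big)+O(R^{-3}).
\]
Since $0<y\lambda<1$, the number $n-y\lambda$ is nonzero and its sign does not depend on $y$. So, whether or not $\mathcal J(4\pi^2\lambda n)=0$, the two values of $\mathcal J$ have the same sign and have modulus $\gtrsim R^{-1}$ for large $R$. The factor $1-y$ then produces the change of sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The radial assertion follows from \S\ref{sec:four} if $4\mid d$, in which case $\nu\ge1$, and from Lemma \ref{lem:zeros} otherwise. The function $f$ is nonzero because $G$ takes nonzero values.

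For $d\ge2$ we have $\gamma(d)=\gamma_\rad(d)$ unless $d\equiv2\pmod4$. In that case let $f_0$ be the radial function on $\R^{d+2}$ constructed in \S\ref{sec:four}, and put $f(x)=x_1f_0(|x|)$ for $x\in\R^d$. By Bochner's relation, $\hat f(\xi)=-i\xi_1\hat f_0(|\xi|)$. So $f$ and $\hat f$ vanish at the origin and on the required spheres for all $n\ge1$.
\end{proof}

\section{An application to perturbed lattice crosses}

We deduce Theorem \ref{thm:hup} from Theorem \ref{thm:radial} with $d=4$. The link between the two problems was found in \cite{BHMRV} and was used for this purpose in \cite{RSt,RR}.

\begin{proof}[Proof of Theorem \ref{thm:hup}]
The condition for $n=0$ says that $\int g=0$. By Hardy's inequality, the primitive $G(\tau)=\int_{-\infty}^\tau g$ lies in $\Hh^{b-1}(\R)$. For $x\in\R^4$ let
\[
\Phi(x)=|x|^{-2}\int_\R g(\tau)e^{\pi i\tau|x|^2}d\tau=-\pi i\,\hat G(-|x|^2/2).
\]
Fix $s$ as in Theorem \ref{thm:radial}, with $d=4$ and with $2A$ in place of $A$. If $b$ is large, then $\hat G$ and its first $s+1$ derivatives decay fast enough to give $\Phi\in\Hh^{s+1}(\R^4)$.

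For $\imag z>0$, the Fourier transform of $|x|^{-2}e^{\pi iz|x|^2}$ on $\R^4$ is $|\xi|^{-2}(1-e^{-\pi i|\xi|^2/z})$. Indeed, the two have the same $z$-derivative and tend to zero as $z\to i\infty$. Take $z=\tau+iy$, integrate against $g$, and let $y\to0^+$. Dominated convergence and $\int g=0$ give
\[
\hat\Phi(\xi)=-|\xi|^{-2}\int_\R g(\tau)e^{-\pi i|\xi|^2/\tau}d\tau .
\]
Thus $\Phi(\sqrt{n+\eps_n})=0$ and $\hat\Phi(\sqrt{n-\hat\eps_{-n}})=0$ for all $n\ge1=\nu(4)$. For small $\delta$, Theorem \ref{thm:radial} gives $\Phi=0$, so $\hat g$ vanishes on the negative half-line. The same argument applied to $g(-\tau)$ covers the positive half-line, and hence $g=0$.
\end{proof}

\end{document}
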